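\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\def\LC{\mathcal{L}}
\def\DC{\mathcal{D}}
\def\FC{\mathcal{F}}
\def\KC{\mathcal{K}}
\def\R{\mathbf{R}}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\1{\mathbf{1}}
\def\al{\alpha}
\def\pa{\partial}
\def\ep{\epsilon}
\def\de{\delta}
\def\ka{\varkappa}
\def\la{\lambda}
\def\La{\Lambda}
\def\si{\sigma}
\def\om{\omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Nonlinear diffusions depending on the median or VaR:\\
a sharp criterion on the initial law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2012 Kolokoltsov proved well-posedness for diffusions whose coefficients depend on a quantile of their own distribution, started from a point or from a positive density. He asked what happens if the initial quantile is not unique. We consider arbitrary initial laws in any dimension, with a measurable drift and a H\"older continuous elliptic diffusion matrix. A solution always exists. It is unique for all such coefficients if and only if the initial quantiles are unique. If they are not, smooth coefficients can produce a continuum of solutions, but uniqueness survives when the diffusion matrix depends on the quantile weakly enough. H\"older continuity cannot be replaced by uniform continuity.
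\end{abstract}

{\bf Key words:} McKean--Vlasov diffusion, median, quantile, value at risk (VaR), non-uniqueness, tail probabilities, Doob transform.

\section{Main results}

We write $\LC(X)$ for the law of $X$, $\nabla$ for the gradient in $x\in\R^d$, and $|\cdot|$ for the Euclidean norm of a vector and the operator norm of a matrix.

Fix $\al\in(0,1)^d$. The $\al_j$-quantiles of the $j$th marginal of a probability measure $\mu$ on $\R^d$ fill the interval with endpoints
\[
q_j^-=\inf\{y:\mu(x_j\le y)\ge\al_j\},\qquad q_j^+=\inf\{y:\mu(x_j\le y)>\al_j\}.
\]
Both endpoints lie in the support of this marginal. Define the quantile vector and the \emph{gap} of $\mu$ by
\[
Q_\al(\mu)=(q_1^-,\dots,q_d^-),\qquad \ell(\mu)=\max_j\,(q_j^+-q_j^-).
\]
Thus $\ell(\mu)=0$ means that all $d$ quantiles are unique. For a given $\mu$ this excludes at most countably many values of each $\al_j$.

We study the nonlinear SDE
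\begin{equation}\label{sde}
dX_t=b(t,X_t,Q_\al(\LC(X_t)))\,dt+\si(t,X_t,Q_\al(\LC(X_t)))\,dW_t,\qquad \LC(X_0)=\mu,
\end{equation}
driven by a $d$-dimensional Brownian motion. For any continuous process the curve $t\mapsto Q_\al(\LC(X_t))$ is Borel and locally bounded. We impose no further restriction on solutions, and no moment condition on $\mu$. The coefficients are Borel, $a=\si\si^T$, and for some $\beta\in(0,1]$, $\La\ge1$ and $M,\ka\ge0$ the following inequalities hold for all values of the arguments:
\begin{itemize}
\item[(A)] $\La^{-1}|\xi|^2\le(a(t,x,\om)\xi,\xi)\le\La|\xi|^2$ and $|a(t,x,\om)-a(t,x',\om)|\le\La|x-x'|^\beta$;
\item[(B)] $|b(t,0,0)|\le M$ and $|b(t,x,\om)-b(t,x',\om)|\le M(1+|x-x'|)$;
\item[(C)] $|a(t,x,\om)-a(t,x,\om')|\le\ka|\om-\om'|$ and $|b(t,x,\om)-b(t,x,\om')|\le M|\om-\om'|$.
\end{itemize}
Condition (B) allows the sum of a Lipschitz and a bounded measurable function of $x$.

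\begin{theorem}\label{th1}
Assume (A)--(C). For every $\mu$, equation \eqref{sde} has a global weak solution. There is $c_0=c_0(d,\La,\beta)>0$ such that the solution is unique in law whenever
\begin{equation}\label{small}
\ka\,\ell(\mu)\,(1+\ell(\mu))\le c_0 .
\end{equation}
In particular, uniqueness holds for every $\mu$ with $\ell(\mu)=0$. If $\si$ does not depend on $\om$, it holds for every $\mu$.

Suppose in addition that, uniformly in $(t,\om)$, $\si$ is Lipschitz in $x$, or that $d=1$ and $\si$ is $1/2$-H\"older in $x$. Then all solutions are strong, and \eqref{small} implies pathwise uniqueness.
\end{theorem}

Every gap can destroy uniqueness, even if the limit of the quantile at $t=0$ is prescribed.

\begin{theorem}\label{th2}
Let $\mu$ be any law with $\ell(\mu)=q_j^+-q_j^->0$, and let $\ka>4/\ell(\mu)$. There is a smooth diagonal matrix $\si(x,\om)$, with all derivatives bounded, which satisfies (A) with $\La=2$ and (C) with this $\ka$, and for which equation \eqref{sde} with $b=0$ has a continuum of global strong solutions with different laws. For all of them $Q^j_\al(\LC(X_t))\to(q_j^-+q_j^+)/2$ as $t\downarrow0$.
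\end{theorem}

Consequently, \emph{equation \eqref{sde} is well posed for all coefficients satisfying (A)--(C) if and only if $\ell(\mu)=0$}. Moreover, for $\ell(\mu)\le1$ condition \eqref{small} is optimal up to the value of the constant.

Uniform continuity of $a$ suffices for weak uniqueness of ordinary elliptic SDEs. It does not suffice here, even if only the drift depends on the median.

\begin{theorem}\label{th3}
There are a uniformly continuous function $a:\R_+\times\R\to[1/2,2]$ and a law $\mu$ with a continuous strictly positive density such that the equation
\[
dX_t=Q_{1/2}(\LC(X_t))\,dt+\sqrt{a(t,X_t)}\,dW_t,\qquad\LC(X_0)=\mu,
\]
has two weak solutions with different laws.
\end{theorem}

\section{Discussion}

Interaction through a quantile comes from the asset price model of Crisan, Kurtz and Lee \cite{CKL}. Kolokoltsov \cite{Ko} proved the well-posedness of \eqref{sde} for bounded coefficients with one or two bounded derivatives in $x$. His initial law is a Dirac mass or has a positive continuous density, which must have two integrable derivatives if $\si$ depends on $\om$. He noted an extension to a weakly dense class of laws with a unique quantile, and he asked about laws such as $(\de_{-1}+\de_1)/2$, whose median is not unique. Theorems \ref{th1} and \ref{th2} answer this question.

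Hu, Kouritzin and Zheng \cite{HKZ} treated degenerate systems with differentiable coefficients and a positive $C^1$ initial density. Recently Deng and Zhang \cite{DZ} proved strong well-posedness for $d=1$, with $\si$ H\"older of order at least $1/2$, a drift which is the sum of a monotone H\"older and a Lipschitz function, and a positive H\"older initial density with finite second moment. They require $\om\mapsto\si(\cdot,\om)$ to be Lipschitz in a H\"older norm. Theorem \ref{th1} contains the existence and uniqueness statements for the SDE in \cite{Ko} and \cite{DZ}, and the elliptic case of \cite{HKZ}.

As in \cite{Ko}, we replace the quantile by a given curve,
\begin{equation}\label{frozen}
dX^\om_t=b(t,X^\om_t,\om_t)\,dt+\si(t,X^\om_t,\om_t)\,dW_t,\qquad\LC(X_0^\om)=\mu,
\end{equation}
and look for fixed points of $\om\mapsto\hat\om$, where $\hat\om_t=Q_\al(\LC(X^\om_t))$. The papers \cite{Ko,HKZ,DZ} divide the $L_1$-distance between two densities by a lower bound for the density. For a general $\mu$ the quantile may lie at a distance much larger than $\sqrt t$ from the support, where the density is extremely small. Gaussian bounds, including stability estimates like those of \cite{KKM}, are then insufficient, because the exponents in the upper and lower bounds differ.

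We therefore compare both quantities with the tail probability itself. Let $m$ be the probability of ending on the other side of a hyperplane. At bounded distances the marginal density on the hyperplane is at least of order $m\sqrt{t^{-1}\log(1/m)}$ (Section \ref{sec3}). The derivative of $m$ with respect to the coefficients is at most of order $m\log(1/m)$ (Section \ref{sec4}). The factor $m$ cancels. The first estimate resembles the isoperimetric inequality of Bakry and Ledoux \cite{BL}, and the second resembles Sheu's bounds for logarithmic derivatives \cite{Sh}; both of those results need differentiable coefficients. Removing an unbounded drift by a regularized flow follows \cite{MPZ}. Theorem \ref{th2} is suggested by Varadhan's small time asymptotics \cite{Va}: the quantile stays near the middle of the gap in the metric $a^{-1}$, and this metric depends on the quantile. The Riesz products used for Theorem \ref{th3} are in the spirit of the singular parabolic measures of Fabes and Kenig \cite{FK}.

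We do not treat degenerate diffusions, common noise or stable-like processes, and we do not decide whether the factor $1+\ell(\mu)$ in \eqref{small} is needed for large gaps.

\section{Heat kernel bounds and a lower estimate for marginal densities}\label{sec3}

We use the following standard facts \cite{SV,Kr80}. Let $a(s,x)$ be uniformly elliptic and uniformly continuous in $x$, uniformly in $s$, and let $b(s,x)$ be Borel with linear growth. Then the martingale problem is well posed, and its solutions $\P_{s,x}$ are strong Markov. Suppose that $(a^n,b^n)$ have common ellipticity and growth constants, that $\int_0^T\sup_x(|a^n-a|+|b^n-b|)\,ds\to0$, and that the initial laws converge weakly. Then the solutions converge weakly: they are tight, and Krylov's estimate identifies the limit.

For $t\in(0,1]$ let $\DC_t$ be the convex class of operators
\[
L=\tfrac12(a(s,x)\nabla,\nabla)+(b(s,x),\nabla),\qquad s\in[0,t],
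\]
with $a$ satisfying (A) and $|b|\le t^{-1/2}$. In Sections \ref{sec3} and \ref{sec4} the positive constants $c,C$ depend only on $d,\La,\beta$. We put
\[
Dw=|\nabla^2w|+t^{-1/2}|\nabla w| .
\]
Parabolic scaling reduces the next statement to $t=1$, where it is known. Part (i) is contained in \cite[Theorem 1.2]{MPZ}. Part (ii) consists of interior $L_p$-regularity \cite{Kr08}, the It\^o--Krylov formula \cite{Kr80} and the Harnack inequality \cite{KS}.

\begin{prop}\label{known}
Let $L\in\DC_t$.

(i) The transition density satisfies, for $0\le s<r\le t$,
\begin{equation}\label{gauss}
c(r-s)^{-d/2}e^{-C|x'-x|^2/(r-s)}\le p(s,x;r,x')\le\Gamma(r-s,x'-x),
\end{equation}
where $\Gamma(s,x)=Cs^{-d/2}e^{-c|x|^2/s}$.

(ii) Let $f\ge0$ be bounded and Borel, and $w(s,x)=\E_{s,x}f(X_t)$. Then $w\in W^{1,2}_{p,loc}([0,t)\times\R^d)$ for all finite $p$, $\pa_sw+Lw=0$ a.e., and It\^o's formula applies to $w$ along any diffusion of class $\DC_t$. If $s+2\theta\le t$ and $p=d+2$, then
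\begin{equation}\label{interior}
\Big(\theta^{-1-d/2}\int_s^{s+\theta}\!\!\int_{B(x,\sqrt\theta)}(Dw)^p\Big)^{1/p}
\le\frac C\theta\,\sup_{[s,s+3\theta/2]\times B(x,2\sqrt\theta)}w .
\end{equation}
If $s+3\theta\le t$ and $K\ge1$, then $w\le C_Kw(s,x)$ on $[s+\theta,s+5\theta/2]\times B(x,K\sqrt\theta)$.
\end{prop}

Fix $L\in\DC_t$, a coordinate $j$ and a level $y\in\R$. For $s<t$ set
\[
v(s,x)=\P_{s,x}(X^j_t>y),\quad m=\min(v,1-v),\quad
g(s,x)=\liminf_{n\to\infty}\frac n2\,\P_{s,x}\Big(|X_t^j-y|\le\frac1n\Big).
\]
In this section $\tau=t-s$ and $z=y-x_j$. By \eqref{gauss},
\begin{gather}
v\le Ce^{-cz^2/\tau}\ \text{ if }z\ge0,\qquad 1-v\le Ce^{-cz^2/\tau}\ \text{ if }z\le0,\label{up}\\
m\ge ce^{-Cz^2/\tau},\qquad g\ge c\tau^{-1/2}e^{-Cz^2/\tau}.\label{low}
\end{gather}
For a stopping time $T\ge s$, the strong Markov property and Fatou's lemma give
\begin{equation}\label{super}
g(s,x)\ge\E_{s,x}[g(T,X_T);\,T<t].
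\end{equation}
Let $T$ be the hitting time of $\{x_j=y\}$. If $z\ge0$, then $v(s,x)\le\P_{s,x}(T<t)$, so \eqref{low} and \eqref{super} yield
\begin{equation}\label{easy}
g\ge c\tau^{-1/2}v\quad\text{for }z\ge0 .
\end{equation}

We need to gain a factor $z/\sqrt\tau$ in \eqref{easy}. To do so we show that the process conditioned on $X_t^j>y$ approaches the hyperplane at an almost constant speed, measured in the clock of $a_{jj}$. Introduce the following functions of $(s,x)$:
\[
A=\int_s^ta_{jj}(r,x)\,dr,\qquad\la=\frac zA,\qquad N=\frac{z^2}A,\qquad\ep=|z|^\beta+N^{-1/2}.
\]

\begin{prop}\label{step}
There is $\ep_0=\ep_0(d,\La,\beta)>0$ such that, if $z>0$, $\ep=\ep(s,x)\le\ep_0$ and $s'=(s+t)/2$, then
\[
\P_{s,x}\Big(\Big|\frac{\la(s',X_{s'})}{\la(s,x)}-1\Big|>C\sqrt\ep\ \Big|\ X_t^j>y\Big)\le C\ep .
\]
\end{prop}

\begin{proof}
The constants $K,K_1,K_2$ below are chosen in this order, and $\ep_0$ is chosen last. Write $X_r=x+\int_s^rb\,du+Z_r$, where $Z$ is a martingale. The drift term is bounded by $\sqrt\tau\le C\ep z$. Note also that $\ep N\ge\sqrt N\ge1$. Let $G=\{\sup_r|X_r-x|\le Kz\}$. For large $K$ the exponential martingale inequality gives $\P(G^c)\le Ce^{-N}$. On $G$, by (A),
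\begin{equation}\label{bracket}
\Big|\langle Z^j\rangle_r-\int_s^ra_{jj}(u,x)\,du\Big|\le C\ep A,\qquad s\le r\le t .
\end{equation}

We first bound $v$ from below. Let $\la'=(1+K_1\ep)\la\le2\la$ and
$d\tilde\P=\exp(\la'Z_t^j-\frac12\la'^2\langle Z^j\rangle_t)\,d\P$.
Then $\tilde Z=Z-\la'\langle Z,Z^j\rangle$ is a $\tilde\P$-martingale. With $\tilde\P$-probability at least $1/2$ we have $\sup|\tilde Z|\le C\sqrt\tau\le C\ep z$. This event is contained in $G$ if $K$ is large, since $|\la'\langle Z,Z^j\rangle|\le2\La^2z$. On it \eqref{bracket} gives
$X_t^j-x_j\ge(1+K_1\ep)z-C\ep z$ with $C$ independent of $K_1$, so $X_t^j>y$ if $K_1>C$. On the same event
\[
d\P/d\tilde\P=\exp\big(-\la'\tilde Z_t^j-\tfrac12\la'^2\langle Z^j\rangle_t\big)\ge\exp(-N/2-C\ep N).
\]
Hence
\begin{equation}\label{vlow}
v(s,x)\ge\exp(-N/2-C\ep N).
\end{equation}

Next let $A_1=\int_s^{s'}a_{jj}(r,x)\,dr$, $\eta=K_2\sqrt\ep\le1$ and
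\[
E_\pm=G\cap\{X_t^j>y\}\cap\{\pm(X^j_{s'}-x_j-\la A_1)>\eta z\}.
\]
On $E_\pm$ the martingale $U_r=\la Z_r^j\pm\eta\la Z^j_{r\wedge s'}$ satisfies
\[
U_t\ge N\pm\eta\la^2A_1+\eta^2N-C\ep N,\qquad
\langle U\rangle_t\le N\pm2\eta\la^2A_1+\eta^2N+C\ep N,
\]
with $C$ independent of $K_2$. Since $\E\exp(U_t-\langle U\rangle_t/2)=1$, we get
\[
\P(E_\pm)\le\exp(-N/2-\eta^2N/2+C\ep N).
\]
For large $K_2$ it follows from \eqref{vlow} that $E_+\cup E_-\cup G^c$ has conditional probability at most $Ce^{-\ep N}\le Ce^{-\sqrt N}\le C\ep$. On the rest of $\{X_t^j>y\}$, since $A-A_1\ge cA$,
\[
y-X^j_{s'}=\la(A-A_1)(1+O(\eta)),\qquad A(s',X_{s'})=(A-A_1)(1+O(\ep)).
\]
Dividing these two relations proves the claim.
\end{proof}

\begin{prop}\label{hazard}
For all $s<t$ and $x$,
\begin{equation}\label{haz}
g(s,x)\ge c\,\frac{\sqrt\tau+\min(|z|,1)}{\tau}\,m(s,x).
\end{equation}
Consequently, at $s=0$,
\begin{equation}\label{haz2}
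m\log(1/m)\le C(\sqrt t+|z|+z^2)\,g .
\end{equation}
\end{prop}

\begin{proof}
By reflection we may assume $z\ge0$. In view of \eqref{easy} it suffices to show that $g\ge c\min(z,1)v/\tau$. We shall fix a small $z_0\le1$ and a large $N_0$. If $N<N_0$, the bound follows from \eqref{easy}.

Let $z\le z_0$ and $N\ge N_0$. Let $n$ be the largest integer with $2^{-n}N\ge N_0$, and put $s_k=t-2^{-k}\tau$ and $\la_k=\la(s_k,X_{s_k})$. If $\la_k/\la_0\in[1/2,2]$, the relations $z=\la A$ and $N=\la^2A$ give
\[
\ep(s_k,X_{s_k})\le\bar\ep_k:=C\big[(2^{-k}z)^\beta+(2^{-k}N)^{-1/2}\big].
\]
Moreover $\sum_{k<n}\sqrt{\bar\ep_k}\le C(z_0^{\beta/2}+N_0^{-1/4})$. So we can choose $z_0$ and $N_0$ such that, with the constants of Proposition \ref{step},
\[
\max_{k<n}\bar\ep_k\le\ep_0,\qquad\sum_{k<n}C\sqrt{\bar\ep_k}\le\tfrac12,\qquad\sum_{k<n}C\bar\ep_k\le\tfrac12 .
\]
The process conditioned on $X_t^j>y$ is Markov. Apply Proposition \ref{step} at the times $s_0,\dots,s_{n-1}$ in turn. Until an exceptional event occurs, $\la_k/\la_0$ stays in $[1/2,2]$. Hence $X^j_{s_n}<y$ with conditional probability at least $1/2$. By \eqref{super} and \eqref{easy},
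\[
g(s,x)\ge c(2^{-n}\tau)^{-1/2}\,\E_{s,x}[v(s_n,X_{s_n});\,X^j_{s_n}<y]
\ge c\sqrt{N/\tau}\;v(s,x)\ge c\,\frac z\tau\,v(s,x).
\]

If $z>z_0$, use \eqref{super} with the hitting time $T$ of $\{x_j=y-z_0\}$. The cases already treated give
$g(s,x)\ge cz_0\tau^{-1}\E_{s,x}[v(T,X_T);T<t]=cz_0\tau^{-1}v(s,x)$.
This proves \eqref{haz}. Finally, \eqref{haz2} follows because $\log(1/m)\le C(1+z^2/t)$ by \eqref{low}.
\end{proof}

\section{Sensitivity analysis for tail probabilities and quantiles}\label{sec4}

We keep the functions $v,m,g$ of Section \ref{sec3}. The effect of a perturbation of $L$ on $v$ is controlled by $\E\int Dv(s,X_s)\,ds$. We begin with a rough bound for this integral.

\begin{prop}\label{rough}
For $\ep\in(0,1/2]$ and $x\in\R^d$,
\[
\int_{(0,\ep t)\cup(t-\ep t,t)}\int_{\R^d}\Gamma(s,x'-x)\,Dv(s,x')\,dx'ds\le C\sqrt\ep .
\]
\end{prop}

\begin{proof}
By scaling let $t=1$. Cover $\R^d$ by a lattice of balls $B$ of radius $2^{-1/2}$. By \eqref{interior}, the $L_p$-norm of $Dv$ on each $(0,1/2)\times B$ is at most $C$. For the conjugate exponent $p'$, the $L_{p'}$-norms of $\Gamma$ on the sets $(0,\ep)\times B$ add up to at most $C\ep^{1-(d+2)/(2p)}=C\sqrt\ep$. H\"older's inequality now bounds the integral over $(0,\ep)$.

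For $\theta\le1/4$ cover $[1-2\theta,1-\theta]\times\R^d$ by a lattice of cylinders of radius $\sqrt\theta$. Apply \eqref{interior} to $v$ or to $1-v$, and use \eqref{up}. The mean of $Dv$ over the cylinder with centre $x'$ is then at most $C\theta^{-1}e^{-c(x_j'-y)^2/\theta}$. Since $\Gamma(s,x'-x)\le Ce^{-c|x'-x|^2}$ for $s\in[1/2,1]$, this time layer contributes at most $C\sqrt\theta$. Sum over $\theta=2^{-k}\ep$, $k\ge1$.
\end{proof}

The next estimate is homogeneous in the solution, so it remains useful when the solution is very small.

\begin{prop}\label{local}
Let $w=v$ or $w=1-v$, and let $r\ge0$, $\tau>0$, $r+3\tau\le t$. Then
\[
\E_{r,x}\int_{r+\tau}^{r+2\tau}Dw(s,X_s)\,ds\le Cw(r,x)+C\,\E_{r,x}\int_r^{r+2\tau}\frac{|\nabla w|^2}{w}(s,X_s)\,ds .
\]
\end{prop}

\begin{proof}
The upper bound in \eqref{gauss}, estimate \eqref{interior} and the Harnack inequality give, for $u+3\theta\le t$ and $K\ge1$,
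\begin{equation}\label{cyl}
\E_{u,x'}\int_{u+\theta}^{u+2\theta}Dw(s,X_s)\1_{\{|X_s-x'|\le K\sqrt\theta\}}\,ds\le C_Kw(u,x').
\end{equation}
We shall use \eqref{cyl} on the largest scale on which the path satisfies the constraint.

To shorten the notation let $r=0$. Put $\theta_k=4^{-k}\tau$. For $s\in[\tau,2\tau)$ let $s_k$ be the multiple of $\theta_k$ with $\theta_k\le s-s_k<2\theta_k$. Then $0=s_0<s_1<\cdots$ and $s_k\to s$. Let
\[
G_k=\{|X_s-X_{s_k}|\le K\sqrt{\theta_k}\}.
\]
For large $K$ we have $\P(G_k|\FC_{s_k})\ge1/2$, where $\FC$ is the filtration of $X$. By L\'evy's zero-one law, some $G_k$ occurs almost surely. If $k$ is the first such index, then
\[
B_k(s)=\{|X_{s_k}-X_{s_i}|>K\sqrt{\theta_i}/2\ \text{ for all }i<k\}
\]
occurs as well. This event belongs to $\FC_{s_k}$ and depends on $s$ only through $s_k$. Define the Doob transform $d\hat\P=w(2\tau,X_{2\tau})\,d\P/w(0,x)$. Apply \eqref{cyl} with $u=s_k$ on each interval on which $s_k$ is constant. This gives
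\begin{equation}\label{decomp}
\E\int_\tau^{2\tau}Dw(s,X_s)\,ds\le C_Kw(0,x)\int_\tau^{2\tau}\sum_{k\ge0}\theta_k^{-1}\hat\P(B_k(s))\,ds .
\end{equation}

Under $\hat\P$ we have $dX=(b+\xi)\,du+d\hat Z$, where $\xi_u=(a\nabla w/w)(u,X_u)$ and $\hat Z$ is a martingale with bracket $\int a\,du$. Fix $s$ and set
\[
\zeta_i=\frac{|X_{s_{i+1}}-X_{s_i}|}{\sqrt{\theta_i}},\qquad
Y_i=\frac{|\hat Z_{s_{i+1}}-\hat Z_{s_i}|}{\sqrt{\theta_i}},\qquad
H_i=\Big\{\int_{s_i}^{s_{i+1}}|\xi_u|\,du>\sqrt{\theta_i}\Big\}.
\]
Let $H_{-1}$ be the whole space. We have $\hat\E(e^{Y_i}|\FC_{s_i})\le C_1$ with $C_1$ independent of $K$, and $\zeta_i\le Y_i+3$ outside $H_i$.

On $B_k(s)$ we have $\sum_{i=l}^{k-1}2^{l-i}\zeta_i>K/2$ for every $l<k$. Summing over $n<l<k$ gives
\[
\sum_{n<i<k}\zeta_i\ge K(k-n-1)/4,\qquad-1\le n<k .
\]
If $n$ is the last index below $k$ for which $H_n$ occurs, it follows that $\sum_{n<i<k}Y_i\ge(K/4-3)(k-n-1)$. Fix $K$ so large that $C_1e^{3-K/4}\le1/8$. Since $H_n\in\FC_{s_{n+1}}$, the exponential Chebyshev inequality gives
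\[
\hat\P(B_k(s))\le\sum_{n=-1}^{k-1}8^{-(k-n-1)}\hat\P(H_n).
\]
Therefore
\[
\sum_{k\ge0}\theta_k^{-1}\hat\P(B_k(s))\le\frac2\tau+8\,\hat\E\sum_{n\ge0}\theta_n^{-1}\1_{H_n}.
\]
Let $\xi^*$ be the Hardy--Littlewood maximal function of $u\mapsto|\xi_u|\1_{[0,2\tau]}(u)$. On $H_n$ we have $\xi^*_s\ge c\theta_n^{-1/2}$. So the last sum, being part of a geometric series, is at most $C(\xi_s^*)^2$. By the maximal inequality in $L_2$, the right side of \eqref{decomp} is at most
\[
Cw(0,x)\Big(1+\hat\E\int_0^{2\tau}|\xi_u|^2du\Big).
\]
It remains to note that $w(0,x)\hat\E|\xi_u|^2\le C\,\E(|\nabla w|^2/w)(u,X_u)$.
\end{proof}

\begin{prop}\label{entropy}
With $m_0=m(0,x)$,
\[
\E_{0,x}\int_0^tDv(s,X_s)\,ds\le Cm_0\log(1/m_0).
\]
\end{prop}

\begin{proof}
The process $v(s,X_s)$ is a martingale with values in $(0,1)$. By concavity, $\E\,m(s,X_s)\le m_0$. It\^o's formula for the nonnegative function $S(v)=-v\log v-(1-v)\log(1-v)$ gives
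\begin{equation}\label{ent}
\E\int_0^t\frac{(a\nabla v,\nabla v)}{2v(1-v)}(s,X_s)\,ds\le S(v(0,x))\le Cm_0\log(1/m_0).
\end{equation}
Apply Proposition \ref{local} at $(r,X_r)$ to whichever of $v$ and $1-v$ is smaller at that point. Taking expectations we obtain
\begin{equation}\label{whitney}
\E\int_{r+\tau}^{r+2\tau}Dv\,ds\le Cm_0+C\,\E\int_r^{r+2\tau}\frac{|\nabla v|^2}{v(1-v)}\,ds .
\end{equation}
Cut into halves the intervals $[2^{-n-1}t,2^{-n}t]$, $n\ge1$, and their reflections in $t/2$. The concentric triples of these halves lie in $[0,t]$ and have bounded overlap. At most $C\log(1/m_0)$ of the halves are needed to cover $[m_0^2t,t-m_0^2t]$. Sum \eqref{whitney} over them and use \eqref{ent}. By Proposition \ref{rough}, the rest of $[0,t]$ contributes at most $Cm_0$.
\end{proof}

We can now compare quantiles. The constant $\de$ below enters only together with $\sqrt t$, which is what allows general initial laws.

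\begin{prop}\label{quant}
Let $L^0,L^1\in\DC_t$ have coefficients $(a^0,b^0)$ and $(a^1,b^1)$, and put
\[
\Delta=\sup|a^1-a^0|+\sqrt t\,\sup|b^1-b^0| .
\]
For $h\in[0,1]$ let $q(h)$ be the $\al_j$-quantile of $X_t^j$ for the diffusion with generator $L^h=(1-h)L^0+hL^1$ and initial law $\nu$. Suppose that all $q(h)$ lie in an open interval $I$, and that $\nu(|x_j-y|\le r)\ge\de>0$ for all $y\in I$. Then
\[
|q(1)-q(0)|\le C(r+r^2+\sqrt t/\de)\,\Delta .
\]
\end{prop}

\begin{proof}
A superscript $h$ refers to $L^h$. By \eqref{up}, $v^h(s,X_s)\to\1_{\{X_t^j>y\}}$ as $s\uparrow t$, almost surely under each $\P^{h'}$. It\^o's formula gives
\[
v^{h'}(0,x)-v^h(0,x)=(h'-h)\int_0^t\!\!\int p^{h'}(0,x;s,x')\,(L^1-L^0)v^h(s,x')\,dx'ds .
\]
Here $|(L^1-L^0)v^h|\le C\Delta\,Dv^h$. By Proposition \ref{rough} with $\ep=1/2$, the integral converges absolutely and is bounded by $C\Delta$. As $h'\to h$, the densities $p^{h'}$ converge weakly to $p^h$ and are dominated by $\Gamma$. So they converge against every function in $L_1(\Gamma\,dx'ds)$. Thus $v^h(0,x)$ is Lipschitz and differentiable in $h$, and by Proposition \ref{entropy},
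\begin{equation}\label{relative}
|\pa_hv^h(0,x)|\le C\Delta\,m^h(0,x)\log\big(1/m^h(0,x)\big).
\end{equation}

Let $y\in I$, and omit the argument $(0,x)$. By \eqref{low},
$\int g^hd\nu\ge c\de t^{-1/2}e^{-C_1r^2/t}$.
If $|x_j-y|>C_2r$ and $C_2$ is large, then \eqref{up} gives
\[
m^h\log(1/m^h)\le C\sqrt{m^h}\le Ce^{-C_1r^2/t}\le C\frac{\sqrt t}\de\int g^hd\nu .
\]
For the remaining $x$ we use \eqref{haz2}. The function $F(h,y)=\int v^hd\nu$ is Lipschitz in $(h,y)$ and strictly decreasing in $y$. By Fatou's lemma, $\int g^hd\nu\le-\pa_yF$ a.e. Integrating \eqref{relative} we obtain
\[
|\pa_hF|\le-\rho\,\pa_yF\quad\text{a.e. on }[0,1]\times I,\qquad\rho=C(r+r^2+\sqrt t/\de)\Delta .
\]
Within this rectangle $F$ is therefore nonincreasing along lines of slope $dy/dh=\rho$ and nondecreasing along lines of slope $-\rho$. Its continuous level curve $q(h)$, defined by $F=1-\al_j$, is thus Lipschitz with constant $\rho$.
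\end{proof}

\section{Proof of the Theorems}

We first record some compactness properties of the map $\om\mapsto\hat\om$ defined by \eqref{frozen}.

\begin{prop}\label{compact}
Assume (A)--(C), with H\"older continuity in (A) weakened to uniform continuity in $x$, uniformly in $(t,\om)$. Fix $\mu$ and $T$, and consider bounded Borel curves on $[0,T]$.

(i) For $t>0$ the law of $X_t^\om$ has full support. Moreover $|\hat\om_t|\le C_T(1+\int_0^t|\om_s|ds)$, with $C_T$ independent of $\om$.

(ii) Every uniformly bounded sequence $\om^n$ has a subsequence along which $\hat\om^n_t$ converges for every $t$. If moreover $\om^n\to\om$ in $L_1$, then $\hat\om^n_t\to\hat\om_t$ for every $t$.
\end{prop}

\begin{proof}
The Girsanov argument for the support theorem \cite[Section I.8]{Ba} uses only ellipticity and local bounds for the coefficients. It shows that, for $t>0$ and a closed ball $B$, $\P(X_t^\om\in B)$ has a positive lower bound depending on $\om$ only through a bound for $\sup|\om|$.

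Choose $R$, independent of $\om$, such that $X_0^\om$ and the martingale part of $X^\om$ on $[0,T]$ are both bounded by $R$ with probability greater than $\max_j\max(\al_j,1-\al_j)$. On this event Gronwall's lemma gives $|X_t^\om|\le C(1+\int_0^t|\om_s|ds)$, because $|b|\le M(2+|x|+|\om|)$. Each quantile obeys the same bound, which proves (i).

In (ii) the laws of $X^{\om^n}$ are tight. By the lower bound above, the marginals of any limit point at times $t>0$ have full support. At such measures $Q_\al$ is weakly continuous. If $\om^n\to\om$ in $L_1$, the only limit point is the law of $X^\om$, by (C) and the facts recalled at the start of Section \ref{sec3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
\emph{Existence.} By Proposition \ref{compact}, $\om\mapsto\hat\om$ is a continuous compact map of the closed convex set $\{|\om_t|\le C_Te^{C_Tt}\}\subset L_1([0,T],\R^d)$ into itself. Schauder's theorem gives a solution on $[0,T]$. Since $\mu$ is arbitrary, solutions on successive intervals can be concatenated.

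\emph{Uniqueness.} Let $X^0,X^1$ be two solutions, with quantile curves $\om^0,\om^1$ and frozen coefficients $a^i(s,x)$, $b^i(s,x)$. Let $\bar b(s,\cdot)$ be the convolution of $b(s,\cdot,0)$ with a fixed smooth compactly supported probability density. By (B) and (C), the functions $\nabla\bar b$, $\nabla^2\bar b$ and $b^i-\bar b$ are bounded for $s\le1$.

Fix a small $t$. Let $\Theta_s(x)$ be the value at time $t$ of the solution of $\dot\gamma=\bar b(\cdot,\gamma)$ with $\gamma(s)=x$. Then
\[
\pa_s\Theta_s+\nabla\Theta_s\,\bar b=0,\qquad|\nabla\Theta_s-\mathrm{Id}|+|\nabla^2\Theta_s|=O(t)
\]
uniformly in $s\le t$ and $x$. The process $\Theta_s(X^i_s)$ equals $X_t^i$ at $s=t$. By It\^o's formula its diffusion matrix and drift are
\[
\big(\nabla\Theta_s\,a^i\,\nabla\Theta_s^T\big)\circ\Theta_s^{-1},\qquad
\big(\nabla\Theta_s(b^i-\bar b)+\tfrac12(a^i\nabla,\nabla)\Theta_s\big)\circ\Theta_s^{-1}.
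\]
For small $t$ both generators belong to $\DC_t$ with $2\La$ in place of $\La$, and
\[
\Delta\le C\big(\ka+(M+\ka)\sqrt t\big)\sup_{s\le t}|\om_s^1-\om_s^0| .
\]

The common initial law $\nu_t=\mu\circ\Theta_0^{-1}$ tends weakly to $\mu$ as $t\to0$. By \eqref{gauss}, so do the laws at time $t$ for all the interpolating generators $L^h$, uniformly in $h$. Fix $\eta>0$. For small $t$ all $q(h)$ therefore lie in $I=(q_j^--\eta,q_j^++\eta)$, and
\[
\nu_t(|x_j-q_j^-|<\eta)\ge\de:=\tfrac12\min_k\mu(|x_k-q_k^-|<\eta)>0 .
\]
Proposition \ref{quant} applies to each coordinate with $r=\ell(\mu)+2\eta$. For all small $t$ we get
\[
|\om_t^1-\om_t^0|\le C_0\big(r+r^2+\sqrt t/\de\big)\big(\ka+(M+\ka)\sqrt t\big)\sup_{s\le t}|\om_s^1-\om_s^0|,
\]
where $C_0=C_0(d,\La,\beta)$. Put $c_0=1/(4C_0)$. Under \eqref{small} we can choose first $\eta$ and then $t_0>0$ so that the factor in front of the supremum is at most $1/2$ for $t\le t_0$. Hence $\om^0=\om^1$ on $[0,t_0]$.

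Let $t_*$ be the supremum of the times up to which the curves agree, and suppose $t_*<\infty$. Then $X^0_{t_*}$ and $X^1_{t_*}$ have the same law. This law has full support, so its gap is zero. The preceding argument, started at $t_*$, gives a contradiction. Thus both processes solve the same equation \eqref{frozen} and have the same law.

Under the additional assumptions on $\si$, pathwise uniqueness holds for \eqref{frozen}, by \cite{Zv,Ve,Zh} and localization. The last assertions follow from this and the Yamada--Watanabe theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We take the coordinates other than the $j$th to be Brownian motions, which reduces the problem to $d=1$. Translation and Brownian scaling preserve $\ka\ell(\mu)$. So we may assume $q^\pm=\pm1$ and $\ka>2$. Then $\mu((-\infty,-1])=\al$, $\mu([1,\infty))=1-\al$, and $\pm1$ lie in the support of $\mu$. Put
\[
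a(x,\om)=1+\phi(x)\psi(\om).
\]
Here $\phi$ is smooth, $|\phi|\le1$, $\phi=1$ on $(-\infty,-\de]$ and $\phi=-1$ on $[\de,\infty)$. The function $\psi$ is smooth and constant near $\pm\infty$, with $|\psi'|\le\ka$, $|\psi|\le2\ka\eta$, and $\psi(\om)=\ka\om$ for $|\om|\le\eta$. A small $\de$ is chosen below. Then $\eta$ is taken so small that $2\ka\eta\le\de$ and that (A) holds with $\La=2$ in the original variables. All solutions are strong by Theorem \ref{th1}.

\emph{Step 1: location of the quantile.} Let $k$ be a Borel function with $|k|\le\de$. Let $q_t$ be the quantile of the solution of $dX=\sqrt{1+\phi(X)k_t}\,dW$ started from $\mu$. Put
\[
J(t)=\frac1t\int_0^tk_s\,ds,\qquad k^*_t=\sup_{0<s\le t}|k_s|,\qquad R_t=q_t-\tfrac12J(t).
\]
We claim that, for small $\de$,
\begin{equation}\label{mid}
|R_t|\le C_*\de k_t^*+e(t),
\end{equation}
where $C_*$ is an absolute constant, and $e(t)$ does not depend on $k$ and tends to $0$ as $t\to0$.

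Fix $t$ and set $k=0$ after time $t$. Start $X$ from $x\le-1$, and let $T_y$ be the hitting time of $y\in[-\de,\de]$. In the clock $\int_0^s(1+k_u)du$, the variance rate of $X$ equals $1$ until $X$ hits $-\de$. Afterwards it lies in $[\gamma^{-2},\gamma^2]$, where $\gamma^2=(1+k_t^*)/(1-k_t^*)$. Represent $X$ as a time-changed Brownian motion. The clock reading at $T_y$ then lies between $S_1+\gamma^{-2}S_2$ and $S_1+\gamma^2S_2$, where $S_1,S_2$ are independent Brownian passage times over the distances $-\de-x$ and $y+\de$. These two sums are distributed as passage times over the distances
\[
-\de-x+\gamma^{\mp1}(y+\de)=y-x+O(\de k_t^*).
\]
The clock reading at $t$ is $t(1+J)$. Also, $\P_x(X_t>y)$ is comparable with $\P_x(T_y<t)$, uniformly in $k$, by \eqref{low} at $z=0$. Since $\mu([-1-\ep,-1])>0$ for each $\ep>0$, the reflection principle shows that $U(y)=\int_{x\le-1}\P_x(X_t>y)\,\mu(dx)$ satisfies
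\[
\sqrt{-2t\log U(y)}=\frac{1+y}{\sqrt{1+J}}+O(\de k_t^*)+o(1).
\]
Here $O$ has an absolute constant, and $o(1)$ is uniform in $k$ and $y$. The same formula, with $(1-y)/\sqrt{1-J}$, holds for $V(y)=\int_{x\ge1}\P_x(X_t\le y)\,\mu(dx)$. Now
\[
\P(X_t\le y)-\al=V(y)-U(y),\qquad
\frac{1+y}{\sqrt{1+J}}-\frac{1-y}{\sqrt{1-J}}=2y-J+O(\de k_t^*),
\]
where we used $J^2\le\de k_t^*$. For suitable $C_*$ and $e$, the difference $V-U$ thus has the sign $\pm$ at $y=J/2\pm(C_*\de k_t^*+e(t))$. These two points lie in $[-\de,\de]$ when $\de$ and $t$ are small. This proves \eqref{mid}.

\emph{Step 2: a family of solutions.} Let $\vartheta=\ka/2-1>0$ and $\vartheta_1=\min(\vartheta,1)$. Choose $\de$ with $C_*\de\ka\le\vartheta_1/(16\ka)$. By \eqref{mid} there is $t_0>0$ such that
\begin{equation}\label{Rsmall}
\ka|R_t|\le\vartheta_1\eta/4\quad\text{for }t\le t_0,\text{ whenever }|k|\le2\ka\eta .
\end{equation}
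Take $n>1/t_0$ and $\zeta\in[-\eta,\eta]$. Put $\om_t=\zeta/\ka$ for $t\le1/n$. Afterwards let $\om$ be the quantile of the solution of \eqref{sde} started at time $1/n$ from $\LC(X^\om_{1/n})$. This law has no gap, so the continuation is unique by Theorem \ref{th1}. Let $k_t=\psi(\om_t)$. By this uniqueness and Proposition \ref{compact}, $J(t_0)$ is continuous in $\zeta$.

We have $J=\zeta$ on $(0,1/n]$. If $t\in(1/n,t_0]$ and $|J(t)|\le\eta$, then $|q_t|\le\eta$ by \eqref{Rsmall}. So, for almost all such $t$,
\begin{equation}\label{ode}
tJ'=k_t-J=\vartheta J+\ka R_t .
\end{equation}
Hence $|J|$ does not decrease while $\eta/4\le|J|\le\eta$. It follows that $J$ cannot leave either of the sets $[\eta/2,\infty)$ and $(-\infty,-\eta/2]$ before $t_0$. In particular $\pm J(t_0)\ge\eta/2$ for $\zeta=\pm\eta$.

Given $z\in(-\eta/2,\eta/2)$, we can therefore choose $\zeta$ with $J(t_0)=z$. Then $|J|<\eta/2$ and $|\om|\le\eta$ on $(0,t_0]$. Let $n\to\infty$ along a subsequence given by Proposition \ref{compact}. We obtain a solution of \eqref{sde} on $[0,t_0]$ with $|q_t|\le\eta$ for $t>0$ and
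\[
\frac{\ka}{t_0}\int_0^{t_0}q_t\,dt=z .
\]
It extends to all times, and different values of $z$ give different laws.

\emph{Step 3: the limit at zero.} For this solution $k_t=\ka q_t$, and \eqref{ode} holds on $(0,t_0]$. Thus
\[
J(t)=(t/t_0)^\vartheta z-\ka\int_t^{t_0}(t/s)^\vartheta R_s\,\frac{ds}s .
\]
Let $\bar q,\bar J,\bar R$ be the upper limits of $|q_t|,|J(t)|,|R_t|$ as $t\downarrow0$. Then $\bar J\le\ka\bar R/\vartheta$, and \eqref{mid} gives $\bar R\le\vartheta_1\bar q/(16\ka)$. Hence $\bar q\le\bar J/2+\bar R\le\bar q/16$, so $\bar q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
We construct a symmetric driftless diffusion which, at many times, has very little mass near its median.

\emph{Step 1: the coefficient.} Let $e_k=\ep k^{-1/4}$, with a small $\ep\le1/2$, and
\[
\Pi_0=1,\qquad\Pi_k(t)=\prod_{i=1}^k(1+e_i\sin4^it).
\]
Note that $1/2\le\Pi_k/\Pi_{k-1}\le3/2$. The frequencies of $\Pi_k-\Pi_{k-1}=e_k\Pi_{k-1}\sin4^kt$ have moduli in $[\frac23 4^k,\frac43 4^k]$. Let $f_k$ be its primitive with mean zero. Then $4^kf_k$ and $4^{-k}f_k''$ are convolutions of $f_k'$ with kernels $4^kH(4^k\cdot)$, for two fixed Schwartz functions $H$. Moreover,
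\[
|\log\Pi_{k-1}(t+h)-\log\Pi_{k-1}(t)|\le\sum_{i<k}\min(2,4^i|h|)\le C\log(2+4^k|h|).
\]
It follows, with an absolute constant $C$, that
\begin{equation}\label{fk}
4^k|f_k|+|f_k'|+4^{-k}|f_k''|\le Ce_k\Pi_{k-1}.
\end{equation}

Choose a smooth even positive probability density $\rho$, constant on $[-1,1]$, with $|\rho''|\le\rho$ and with $\log\rho$ affine near $\pm\infty$. Choose a smooth even $\chi$, equal to $1$ on $[-1/2,1/2]$ and to $0$ outside $[-1,1]$. For $t\in[0,1]$ define
\begin{gather*}
S^n(t,x)=\sum_{k=1}^n\big(f_k(t)+x^2f_k'(t)\big)\chi(2^kx),\\
u^n=\rho+\frac t2\rho''+\frac{\rho(0)}2\pa_x^2S^n,\qquad
a^n=\frac{\rho+\rho(0)\pa_tS^n}{u^n}.
\end{gather*}
Then $\pa_tu^n=\frac12\pa_x^2(a^nu^n)$ and $\int u^ndx=1$.

For $|x|\ge1/2$ we have $S^n=0$ and $a^n\in[2/3,2]$. Suppose that $2^{-K-1}\le|x|\le2^{-K}$ with $1\le K\le n$, or that $|x|\le2^{-K}$ with $K=n$. The cut-offs with $k<K$ then equal one, and the terms with $k>K$ vanish. By \eqref{fk} and the bound $\Pi_{k-1}\le2^{K-k}\Pi_{K-1}$, both $1+\frac12\pa_x^2S^n$ and $1+\pa_tS^n$ are of the form
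\[
\Pi_{K-1}\Big(1+O\Big(\sum_{k\le K}2^{k-K}e_k\Big)\Big)=\Pi_{K-1}(1+O(e_K)).
\]
Thus in this region
\begin{equation}\label{un}
u^n=\rho(0)\Pi_{K-1}(t)(1+O(e_K)),\qquad a^n=1+O(e_K).
\end{equation}
Fix $\ep$ so small that both error terms are at most $1/2$. The smooth functions $a^n$ then take values in $[1/2,2]$ and converge uniformly to a uniformly continuous function $a$, even in $x$. Put $a(t,x)=a(1,x)$ for $t>1$. Since $\Pi_k(0)=1$, the densities $u^n(0,\cdot)$ converge uniformly to an even, continuous, strictly positive probability density. This defines $\mu$. By symmetry, $\om=0$ is a fixed point of $\om\mapsto\hat\om$.

\emph{Step 2: the effect of a positive drift.} Let $0\le\om\le1$, and let $X^n$ solve $dX^n=\om_t\,dt+\sqrt{a^n(t,X^n)}\,dW$ with initial density $u^n(0,\cdot)$. For $y\in[0,1]$ put $v(s,x)=\P_{s,x}(X^n_t>y)$. Differentiating $\int vu^ndx$ in $s$ gives
\[
\P(X_t^n<y)=\frac12+\int_0^yu^n(t,x)\,dx-\int_0^t\om_s\int\pa_xv(s,x)\,u^n(s,x)\,dx\,ds .
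\]
The function $\pa_xv$ is the fundamental solution, with pole $(t,y)$, of the divergence form operator $\pa_s+\frac12\pa_x(a^n\pa_x)+\om_s\pa_x$. It is positive. By Aronson's lower bound \cite{Ar} it is at least $c(t-s)^{-1/2}$ for $|x-y|\le\sqrt{t-s}$, with $c$ independent of $n$ and $\om$. From \eqref{un} we have $u^n\ge c|x|$ for $|x|\le2$, and $\int_0^{2^{-k}}u^ndx\le C2^{-k}\Pi_k(t)$ for $n>k$. Letting $n\to\infty$ we obtain $\P(X_t^\om<0)\le1/2$ and
\begin{equation}\label{push}
\P(X_t^\om<2^{-k})\le\frac12+C2^{-k}\Pi_k(t)-c\int_0^t\sqrt{t-s}\,\om_s\,ds .
\end{equation}
The law of $X_t^\om$ has full support, so $\P(X_t^\om<y)\le1/2$ implies $\hat\om_t\ge y$. In particular $\hat\om\ge0$. Since $\mu((-\infty,1/2])>1/2$, there is $T\in(0,1]$ such that $\hat\om\le1$ on $[0,T]$ for all these $\om$.

\emph{Step 3: a second fixed point.} Let $I_N=[\frac1{2N+1},\frac1{2N}]$. For large $N_0$ the set
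\[
\KC=\Big\{\om\in L_1[0,T]:\ 0\le\om\le1,\ \int_{I_N}\om_t\,dt\ge2^{-N}\text{ for all }N\ge N_0\Big\}
\]
is nonempty, closed and convex. We show that it is invariant.

Given a large $N$, choose $k$ with $N^32^{-N}\le2^{-k}<2N^32^{-N}$. Then $N/2\le k\le N$. The mean of $\log(1+e_i\sin4^it)$ over a period is at most $-e_i^2/8$. Its mean over $I_N$ is therefore at most $-e_i^2/8+C\min(1,4^{-i}N^2)$. Summing over $i\le k$, we see that the mean of $\log\Pi_k$ over $I_N$ is at most $-2c_1\sqrt N$, for some $c_1>0$ and all large $N$. On the other hand, $\log\Pi_k\ge-CN^{3/4}$ everywhere. Hence the set
\[
E_N=\{t\in I_N:\ \Pi_k(t)\le e^{-c_1\sqrt N}\}
\]
has measure at least $cN^{-1/4}|I_N|\ge cN^{-9/4}$.

Let $\om\in\KC$ and $t\in E_N$. The contribution of $I_{N+1}$ shows that the integral in \eqref{push} is at least $cN^{-1}2^{-N}$. The term before it is at most $CN^32^{-N}e^{-c_1\sqrt N}$, which is smaller when $N$ is large. So $\hat\om_t\ge2^{-k}$ on $E_N$, and
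\[
\int_{I_N}\hat\om_t\,dt\ge cN^{3/4}2^{-N}\ge2^{-N}
\]
if $N_0$ is large enough. Thus $\hat\om\in\KC$. Proposition \ref{compact} and Schauder's theorem give a fixed point in $\KC$, and it is not zero. The existence argument of Theorem \ref{th1} uses only Proposition \ref{compact}, so it extends the corresponding solution beyond $T$.
\end{proof}

\end{document}
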